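# Equivariant compactifications and hypersurfaces up to bounded distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crowley proved that the normal equivariant compactifications of a vector group with finitely many orbits, each reached by a one-parameter subgroup, correspond to hyperplane arrangements. We drop the one-parameter subgroup hypothesis and weaken the finiteness hypothesis to the existence of an isolated fixed point. The resulting varieties correspond to algebraic hypersurfaces up to finite Hausdorff distance. For projective varieties with finitely many fixed points, the correspondence holds for every connected solvable group. We also sharpen Crowley's characterizations of complete and partial compactifications, and list all normal compactifications of $\mathbb C^2$ with finitely many orbits.

## 1. Introduction

Varieties are irreducible, separated and complex. Throughout, $G$ is a connected solvable linear algebraic group of dimension $d\ge1$, and $V=\mathbb C^d$ is a vector group. An *embedding* of $G$ is a **normal** $G$-variety $X$ containing $G$, with its left translation action, as an open orbit. Isomorphisms of embeddings are the identity on $G$. We write $X^G$ for the fixed locus. A *boundary divisor* is a prime divisor contained in $X\setminus G$.

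### Known results

Let $\ell_1,\dots,\ell_n$ be nonzero linear forms spanning $V^*$. The *matroid Schubert variety* of the arrangement $\{\ell_i=0\}$ is the closure of $V$ in $(\mathbb P^1)^n$ under $(\ell_1,\dots,\ell_n)$ [AB]. Consider two conditions on an embedding of $V$.

- **FO:** there are finitely many orbits.
- **OP:** every orbit contains a limit $\lim_{t\to\infty}tv$ with $v\in V$.

**Theorem (Crowley [C, Theorems A and B]).** *The matroid Schubert varieties are exactly the complete embeddings of $V$ satisfying FO and OP. An arbitrary embedding satisfies FO and OP if and only if it arises from a partial hyperplane arrangement.*

A partial hyperplane arrangement is a finite intersection-closed family of subspaces, containing $0$, whose members inside any given member $F$ are the flats of an essential arrangement in $F$. Its members are the stabilizers of the corresponding embedding. Crowley also describes the morphisms.

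Without OP, the classifications I know restrict the underlying variety. Perepechko [P] treats FO surfaces with du Val singularities, and Mondal [M] treats all normal surfaces of Picard number one. Projective hypersurfaces with FO are treated in [BCS], and toric varieties in [S1]. Crowley, Simpson and Wang [CSW] construct further FO compactifications from subspace arrangements. Without FO, Shafarevich [S2] finds the projective hypersurfaces satisfying OP.

### New results

For $S,S'\subseteq G$, write $S\preceq S'$ if $S\subseteq CS'$ for some compact $C\subseteq G$. Write $S\sim S'$ if $S\preceq S'\preceq S$. In $V$, this means that $S$ and $S'$ are at finite Hausdorff distance.

A *hypersurface* $H\subset G$ is the zero set of a nonzero $P\in\mathbb C[G]$, and may be reducible. It is *essential* if $\{y\in G:Hy=H\}$ is finite. In $V$, this means that $H$ is not a cylinder.

Let $G$ act on $\mathbb C[G]$ by $(yQ)(g)=Q(gy)$. The translates of $P$ span a finite-dimensional space $M_P$. Put
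$$Y_P=\overline{G\cdot[P]}\subseteq\mathbb P(M_P).$$
We call the orbits in $Y_P$ the *shapes* of $P$. For $V$, a shape is a nonzero limit of polynomials $c_nP(\,\cdot+v_n)$, up to scalars and translation. For essential $H$, let $X_H$ be the normalization of $Y_P$ in the field $\mathbb C(G)$.

**Theorem 1.**

1. *The embedding $X_H$ is independent of the equation $P$, and $H\mapsto X_H$ induces a bijection*
$$\frac{\{\text{essential hypersurfaces in }G\}}{\sim}\ \longleftrightarrow\ \frac{\{\text{projective embeddings with }X^G\text{ finite}\}}{\cong}.$$
2. *A homomorphism $f:G\to G'$ extends to a morphism $X_H\to X_{H'}$ if and only if $f^{-1}(g^{-1}H')\preceq H$ for general $g\in G'$.*
3. *Every quasi-projective embedding with finitely many fixed points is a $G$-stable open subset of some $X_H$. Every embedding with finitely many fixed points is covered by such open sets.*
4. *The variety $X_H$ has finitely many orbits if and only if $P$ has finitely many shapes.*
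5. *If $G$ is unipotent, the $X_H$ are exactly the embeddings having an isolated fixed point. This fixed point is unique.*

A complete FO embedding has an isolated fixed point, so we obtain Crowley's correspondence with OP removed.

**Corollary.** *The complete embeddings of $V$ with finitely many orbits correspond bijectively to essential hypersurfaces with finitely many shapes, up to finite Hausdorff distance.*

Hyperplane arrangements give matroid Schubert varieties. The parabola has three shapes, $y-x^2$, $x$ and $1$. It gives the three-orbit action on $\mathbb P^2$, which violates OP. For a torus, $X_H$ is the toric variety of the Newton polytope of $P$. So matroid Schubert varieties and projective toric varieties are cases of one correspondence.

The second theorem reduces Crowley's hypotheses to conditions on the smallest orbits and on the boundary divisors $B_1,\dots,B_n$. Consider the following condition.

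- **(L):** each $B_i$ contains a dense orbit, and this orbit contains a limit $\lim_{t\to\infty}tv_i$.

**Theorem 2.** *Let $X$ be an embedding of $V$.*

1. *If $X$ has an isolated fixed point, the following are equivalent:*
   - *(a) $X$ is a matroid Schubert variety;*
   - *(b) $X$ satisfies (L);*
   - *(c) $X$ has finitely many one-dimensional orbits, and limits $\lim_{t\to\infty}(w+tv)$ are Zariski dense in each $B_i$;*
   - *(d) $X$ has finitely many one-dimensional orbits, and scalar multiplication extends to a $\mathbb C^*$-action on $X$.*
2. *$X$ arises from a partial hyperplane arrangement if and only if it satisfies (L) and has finitely many closed orbits.*
3. *(L) holds if and only if each $B_i$ contains a dense orbit and $-K_X=2\sum B_i$ in the class group.*

Call a curve in $\mathbb C^2$ an *asymptote* if, for some $p\ge1$ and $a\in t\,\mathbb C[t]$, it is the image of
$$t\mapsto(t^p,a(t))\ \text{ with }\deg a\le p,\qquad\text{or}\qquad t\mapsto(a(t),t^p)\ \text{ with }\deg a<p.$$

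**Theorem 3.**

1. *The complete FO embeddings of $\mathbb C^2$ correspond bijectively to the nonempty finite sets $\mathcal S$ of asymptotes, other than a single line, via $\mathcal S\mapsto X_{\bigcup\mathcal S}$. This surface has $|\mathcal S|+2$ orbits.*
2. *Let $\Phi(u,x,y)=0$ be any smooth projective plane curve of degree $m\ge2$, written in general coordinates. Then the hypersurface $\Phi(z^2,x,y)=0$ gives a complete FO embedding of $\mathbb C^3$. This embedding determines $\Phi$ up to a scalar.*

Part 2 shows that, without OP, the classification contains all smooth plane curves already in dimension three. For $d\ge3$, finiteness of shapes remains a condition to be checked on $P$, and we do not give a list. For noncomplete embeddings without OP, Theorem 1 gives local models rather than a bijection.

**Sources of ideas.** Shapes are the complex analogue of Hörmander's localizations at infinity [Hö]. Translation-invariant spaces of polynomials were used to build compactifications in [HT], and in the homogeneous case in [FH]. Our use of translates of a subvariety parallels tropical compactification [T].

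## 2. Standard tools

We use four standard theorems.

- **Sumihiro [Su].** A normal variety with an action of a connected linear group is covered by stable quasi-projective open sets. If it is quasi-projective, it embeds equivariantly as a locally closed subvariety of $\mathbb P(E)$ for a finite-dimensional module $E$.
- **Borel.** Every nonempty complete $G$-variety has a fixed point.
- **Horrocks [Ho].** The fixed locus of a unipotent group acting on a complete variety is connected.
- **Zariski's main theorem.** A birational morphism with finite fibres to a normal variety is an open immersion.

The last theorem gives a *lifting principle*. Let $X$ be normal, $\pi:X'\to Y$ finite, and $f:X\dashrightarrow X'$ rational. If $\pi f$ is a morphism, then so is $f$. Indeed, the closure of the graph in $X\times_YX'$ is finite and birational over $X$.

Closures of arbitrary sets are taken in the Euclidean topology. For constructible sets they agree with Zariski closures.

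## 3. Proof of Theorem 1

### The construction

Let $H=\{P=0\}$. The stabilizer of $[P]$ lies in $\{y:Hy=H\}$. Conversely, the identity component $K$ of the latter group preserves every component of $H$, so it multiplies $P$ by units. As a variety, $G\cong\mathbb C^a\times(\mathbb C^*)^b$, so there are countably many units modulo scalars. The irreducible orbit $K[P]$ is therefore a point. Hence $H$ is essential exactly when $[P]$ has finite stabilizer.

Assume this holds, and let $\pi:X_P\to Y_P$ be the normalization in $\mathbb C(G)$. The map $G\to G[P]$ is finite, so $\pi^{-1}(G[P])=G$. The action lifts to $X_P$ by the lifting principle. Thus $X_P$ is a projective embedding.

Let $D\subset X_P$ be the preimage of the hyperplane $\{Q(e)=0\}$. It is the support of an ample Cartier divisor, and $D\cap G=H$. If $\pi(x)=[Q]$, then $gx\in D$ exactly when $Q(g)=0$. Since $Q\ne0$, **$D$ contains no orbit**.

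**Lemma 4.** *Let $X=X_P$. Then $X^G$ is finite, $D=\overline H$, and $D$ meets exactly the orbits that are not fixed points. For every subset $S\subseteq G$,*
$$S\preceq H\iff\overline S\cap X^G=\varnothing .$$

*Proof.* The closed set $X^G$ misses the ample divisor $D$, so it is finite. A component of $D$ contained in $X\setminus G$ would be a boundary divisor, hence $G$-stable. So $D=\overline H$.

Let $O$ be an orbit of positive dimension. Then $D\cap\overline O$ is nonempty and of pure codimension one in $\overline O$. If it missed $O$, its components would be components of $\overline O\setminus O$, hence $G$-stable. Therefore $D$ meets $O$.

If $S\subseteq CH$ with $C$ compact, then $\overline S$ lies in the compact set $CD$, which contains no fixed point.

For the converse, let $x$ be a non-fixed point. Then $Z=\{g:gx\in D\}$ is a nonempty proper algebraic subset of $G$. Choose $g_0\in Z$ and a local equation $h$ of $D$ at $g_0x$. Choose a small closed holomorphic disc $\Delta\subset G$, centred at $g_0$, which meets $Z$ only at $g_0$. By Rouché's theorem, $g\mapsto h(gy)$ has a zero in $\Delta$ for all $y$ near $x$. So $\Delta^{-1}D$ is a neighbourhood of $x$.

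If the compact set $\overline S$ misses $X^G$, finitely many such neighbourhoods cover it. Then $S\subseteq CD\cap G=CH$ with $C$ compact. ∎

### Morphisms and injectivity

We prove part 2 for $X=X_P$ and $X'=X_{P'}$.

Suppose $f$ extends to $\bar f:X\to X'$. The set $\bar f(X^G)$ is finite and $D'$ contains no orbit. So for general $g\in G'$, the closed set $\bar f^{-1}(g^{-1}D')$ misses $X^G$. Lemma 4 gives $f^{-1}(g^{-1}H')\preceq H$.

Conversely, suppose this relation holds for general $g$. Put $Q_g(y)=P'(gf(y))$, and let $N\subset\mathbb C[G]$ be the span of the $Q_g$. Evaluations at points of $G'$ span $M_{P'}^*$, so $N$ is the linear system defining $\pi'f:X\dashrightarrow Y_{P'}$.

For each boundary divisor of $X$, the elements of $N$ whose order along it is not minimal form a proper subspace. A general $Q_g$ is nonzero and avoids these finitely many subspaces. For such $g$ and any $Q\in N$, the function $Q/Q_g$ has poles only along the closure of
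$$\{Q_g=0\}=f^{-1}(g^{-1}H').$$
By Lemma 4, this closure misses $X^G$. By normality, $\pi'f$ is regular near $X^G$.

The indeterminacy locus of $\pi'f$ is closed and $G$-stable. It has no fixed point, so it is empty by Borel's theorem. The lifting principle now extends $f$, proving part 2.

Take $f$ to be the identity. Since $g^{-1}H'\sim H'$, we get a morphism $X_P\to X_{P'}$ extending the identity exactly when $H'\preceq H$. Thus $X_P\cong X_{P'}$ exactly when $H\sim H'$. The map in part 1 is therefore well defined and injective.

### Surjectivity and local models

Let $X$ be an embedding, equivariantly realized as a locally closed subvariety of $\mathbb P(E)$. Call a form $\sigma$ of degree $m>0$ on $E$ *admissible* if it vanishes identically on no orbit of $X$. Such a form defines an equivariant morphism to a finite-dimensional projective subspace of $\mathbb P(\mathbb C[G])$:
$$\varphi_\sigma(x)=[\,g\mapsto\sigma(g\tilde x)\,].$$
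Here $\tilde x\in E$ is a lift of $x$. We have $\varphi_\sigma^*\mathcal O(1)=\mathcal O_X(m)$.

**Lemma 5.** *Let $\sigma$ be admissible and $H=G\cap\{\sigma=0\}$. If $\varphi_\sigma$ has finite fibres, then $H$ is essential and $X$ is a stable open subset of $X_H$. If $X$ is projective, the fibres are always finite and $X=X_H$.*

*Proof.* Write $\varphi_\sigma(e)=[P]$, so that $H=\{P=0\}$. If the fibres are finite, then $[P]$ has finite stabilizer and $H$ is essential. The map $\varphi_\sigma:X\to Y_P$ lifts to $X\to X_P$. This lift is birational with finite fibres, hence an open immersion.

If $X$ is projective, ampleness of $\varphi_\sigma^*\mathcal O(1)$ makes the fibres finite, and the open immersion is onto. ∎

Now assume that $X^G$ is finite. We construct an admissible form for which the fibres are finite. Fix $m\ge d$ and put $R=\operatorname{Sym}^mE^*$.

A non-fixed orbit contains $m+1$ distinct points, and these impose independent conditions on $R$. Hence
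$$\{(x,\sigma)\in(X\setminus X^G)\times R:\ \sigma|_{Gx}=0\}$$
has dimension at most $d+\dim R-(m+1)<\dim R$. Each fixed point excludes one further hyperplane of $R$. So a general $\sigma\in R$ is admissible.

Let $x\ne y$ be points of $X$ with $y$ not fixed, and choose $g$ with $gy\neq y$. Some form in $R$ vanishes at $y$ but at neither $x$ nor $gy$. Therefore
$$\sigma(\tilde x)\,\sigma(g\tilde y)-\sigma(g\tilde x)\,\sigma(\tilde y)$$
is a nonzero polynomial in $\sigma$. So some admissible $\sigma$ has $\varphi_\sigma(x)\ne\varphi_\sigma(y)$. Since $X\times X$ is noetherian, finitely many admissible forms $\sigma_1,\dots,\sigma_r$ separate all such pairs. The map $(\varphi_{\sigma_1},\dots,\varphi_{\sigma_r})$ then has finite fibres.

The product $\sigma=\sigma_1\cdots\sigma_r$ is admissible, because orbits are irreducible. The map $\varphi_\sigma$ is the preceding map followed by multiplication of functions. Multiplication is a finite morphism on a product of projective spaces, since it pulls $\mathcal O(1)$ back to $\mathcal O(1,\dots,1)$. So $\varphi_\sigma$ has finite fibres.

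Lemma 5 and Sumihiro's theorem now give part 3 and the surjectivity in part 1.

### Parts 4 and 5

The map $\pi$ is finite, surjective and equivariant. The preimage of a $k$-dimensional orbit has dimension $k$ and is a union of $k$-dimensional orbits, so it contains finitely many. This proves part 4.

Let $G$ be unipotent. The fixed locus of $X_H$ is finite, nonempty and connected, so it is one point.

Conversely, let $x_0$ be an isolated fixed point of an embedding $X$. Choose a stable open neighbourhood $U$ of $x_0$, embedded equivariantly in some $\mathbb P(E)$. By Horrocks' theorem, $x_0$ is the only fixed point of the closure $\overline U\subseteq\mathbb P(E)$. By Borel's theorem, $\overline U\setminus U$ is empty. So $U$ is projective and equals $X$, and part 1 applies. ∎

## 4. Vector groups

From now on $G=V$. Write $V_x$ for the stabilizer of $x$, and $x_0$ for the fixed point of $X_H$. Every orbit closure in $X_H$ contains $x_0$. Also $\pi^{-1}([1])=\{x_0\}$, since $\pi(x_0)$ is a translation-invariant polynomial and the fibre over it is finite and stable.

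**Proposition 6.** *Let $(t,v)\mapsto t*v$ be a linear $\mathbb C^*$-action on $V$ with positive weights. It extends to $X_H$ if and only if the class of $H$ contains a $\mathbb C^*$-stable essential hypersurface. That hypersurface is unique.*

*Proof.* Suppose $H$ is stable, so that $P$ is weighted homogeneous. Then
$$[P(\,\cdot+t*v)]=[P(t^{-1}*(\cdot)+v)].$$
So the action extends to $Y_P$, and it lifts to $X_H$.

If $v\notin H$, the right side tends to $[1]$ as $t\to\infty$, so $t*v\to x_0$. If $v\in H$, the limit lies in $D$. Thus
$$H=\{v:\lim_{t\to\infty}t*v\ne x_0\},$$
which proves uniqueness.

Conversely, suppose the action extends. Embed $X_H\subseteq\mathbb P(E)$ equivariantly for $V\rtimes\mathbb C^*$. Some $\mathbb C^*$-eigenvector $\sigma\in E^*$ is nonzero at $x_0$, and is therefore admissible. By Lemma 5 and Theorem 1, the stable hypersurface $V\cap\{\sigma=0\}$ is essential and equivalent to $H$. ∎

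An *arc* is a meromorphic germ $\gamma(s)=as^{-p}+(\text{higher powers of }s)$ in $V$, with $a\ne0$ and $p\ge1$. The next lemma is an elementary case of the idea behind Peterzil–Steinhorn subgroups [PS].

**Lemma 7.** *If an arc $\gamma$ converges to a point $x$ of an embedding as $s\to0$, then $\mathbb Ca\subseteq V_x$.*

*Proof.* For $c\in\mathbb C$ we have $\gamma(s+cs^{p+1})=\gamma(s)-pca+o(1)$. Taking limits gives $x=(-pca)\cdot x$. ∎

**Proposition 8.** *Suppose the one-dimensional orbits of $X_H$ have only finitely many stabilizers. Then the top-degree homogeneous part of $P$ is a product of linear forms.*

*Proof.* Let $a\ne0$ be a zero of the top-degree part. Then $[a:0]$ lies in the closure of $H$ in $\mathbb P(V\oplus\mathbb C)$, so some arc in $H$ has leading coefficient $a$. Its limit $x\in X_H$ lies in $D$ and is not fixed. By Lemma 7 and commutativity, $a$ fixes $\overline{Vx}$ pointwise.

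Choose a non-fixed orbit $O\subseteq\overline{Vx}$ of minimal dimension. Then $\overline O=O\cup\{x_0\}$. The complete set $D\cap\overline O$ lies in the affine space $O$, so it is finite. Since $D$ is ample, $\dim O=1$.

Thus $a$ stabilizes a one-dimensional orbit. The zero set of the top-degree part therefore lies in a finite union of hyperplanes, which proves the claim. ∎

**Lemma 9.** *Let $O$ be an orbit of codimension one in an embedding $X$, and let $x\in O$. There is an arc $\gamma(s)=as^{-p}+\cdots$ with limit $x$ such that $V_x=\mathbb Ca$ and, for any complement $W$ of $\mathbb Ca$,*
$$(s,w)\mapsto w\cdot\gamma(s)\qquad(w\in W)$$
*is a holomorphic chart at $x$. The translation-invariant volume form has a pole of order $p+1$ along $O$.*

*Proof.* The singular locus of $X$ is stable and has codimension at least two, so $X$ is smooth along $O$. Near $x$, the boundary coincides with $O$.

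Let $\gamma$ be a holomorphic disc transverse to $O$ at $x$. Linear coordinates on $V$ are rational functions on $X$, so $\gamma$ is meromorphic as a map to $V$. It has a pole because $x\notin V$. Lemma 7 gives $V_x=\mathbb Ca$.

Now $W$ acts simply transitively on $O$, so the displayed map has invertible differential at $(0,0)$. In this chart the volume form is a unit times $s^{-p-1}ds\wedge dw$. ∎

## 5. Proof of Theorem 2

### Part 3

Suppose each $B_i$ contains a dense orbit $O_i$, and let $p_i$ be the integer given by Lemma 9. Then $-K_X=\sum(p_i+1)B_i$. The $B_i$ are independent in the class group, because units on $V$ are constant. So it suffices to show that $p_i=1$ exactly when $O_i$ contains a limit $\lim tv$.

If $p_i=1$, write $\gamma(s)=a/s+b(s)$ with $b$ holomorphic. Then $a/s$ converges to $(-b(0))\cdot x\in O_i$.

Conversely, let $x=\lim_{\tau\to0}v/\tau\in O_i$. In the chart at $x$ we have $v/\tau=\gamma(s(\tau))+w(\tau)$, with $s$ and $w$ holomorphic and zero at $0$. Comparing pole orders gives $1=p_i\operatorname{ord}_0s$, so $p_i=1$. ∎

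### Two lemmas

The first lemma adapts Crowley's construction of slices to the case where FO is not assumed.

**Lemma 10.** *Assume (L), and let $x\in X$. Let $F$ be the span of the $v_i$ with $x\in B_i$. Let $U$ be the complement of the other boundary divisors. Then $V_x=F$. If $V=W\oplus F$, then $U\cong W\times Z$ equivariantly, where $Z$ is an embedding of $F$ satisfying (L).*

*Proof.* By Lemma 7, $\mathbb Cv_i$ is the stabilizer of $O_i$, so it fixes $B_i$ pointwise. Hence $F\subseteq V_x$.

Since $p_i=1$, the chart of Lemma 9 shows that a linear form vanishing on $v_i$ has no pole along $B_i$. By normality, the projection $V\to W$ extends to an equivariant morphism $\rho:U\to W$. Equivariance gives $V_x\subseteq F$.

Put $Z=\rho^{-1}(0)$. The action map $W\times Z\to U$ has inverse $u\mapsto(\rho(u),(-\rho(u))\cdot u)$. Thus $Z$ is irreducible and normal, with open orbit $F$. Its boundary divisors are the $B_i\cap Z$ with $x\in B_i$. Each has the dense orbit $O_i\cap Z$, which contains $\lim tv_i$. ∎

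**Lemma 11.** *Suppose $X$ is projective and limits of affine lines are dense in each $B_i$. Then scalar multiplication extends to $X$.*

*Proof.* Since $V$ has trivial class group, there is a very ample divisor $\sum a_iB_i$. Its space of sections is
$$M=\{f\in\mathbb C[V]:\operatorname{ord}_{B_i}f\ge-a_i\text{ for all }i\}.$$
Choose a basis $h_0,\dots,h_r$ of $M$. For $v\neq0$, let $\deg_vf$ be the degree in $t$ of $f(w+tv)$ for general $w$. Put $m(v)=\max_j\deg_vh_j$. We claim that
$$M=\{f\in\mathbb C[V]:\deg_vf\le m(v)\text{ for all }v\ne0\}.$$

The inclusion $\subseteq$ is clear. Suppose $f\notin M$. Then for some $i$, all the functions $h_j/f$ are regular and zero at the points of a dense open subset $B'\subseteq B_i$. By hypothesis, $B'$ contains a limit $\lim(w_0+tv)$. Translating, it contains $\lim(w+tv)$ for general $w$. Hence $h_j(w+tv)/f(w+tv)\to0$ for all $j$, and so $\deg_vf>m(v)$. This proves the claim.

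The condition $\deg_vf\le m(v)$ says that $\partial_v^{m(v)+1}f=0$, which is preserved by scaling. So $M$ is $\mathbb C^*$-stable. The action therefore extends to $X$, the closure of $V$ in $\mathbb P(M^*)$. ∎

### Part 1

By Theorem 1, $X=X_H$ for some $H$. Matroid Schubert varieties satisfy FO and OP, so (a) implies (b) and (c). Lemma 11 shows that (c) implies (d).

Assume (b) or (d). In both cases scalar multiplication extends, and the one-dimensional orbits have finitely many stabilizers. For (b), this follows from Lemmas 10 and 11. By Proposition 6, we may take $P$ homogeneous. By Proposition 8, $H$ is then an essential hyperplane arrangement $\{\ell_1\cdots\ell_k=0\}$.

Let $Y\subseteq(\mathbb P^1)^k$ be its matroid Schubert variety, which is normal by [C]. In the Segre embedding, take the coordinate $\sigma$ that restricts to $\ell_1\cdots\ell_k$ on $V$. It is admissible, because a general translate of any point of $Y$ has no coordinate equal to $0\in\mathbb P^1$. Lemma 5 gives $Y=X_H$, proving (a). ∎

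### Part 2

FO and OP imply (L) and finiteness of the set of closed orbits. By Crowley's theorem, it remains to prove the converse implication.

Let $X^\circ$ be the union of all stable open subsets satisfying FO and OP. By noetherianity, $X^\circ$ satisfies both. Suppose $X^\circ\neq X$. Choose $x\in X\setminus X^\circ$ whose orbit has minimal dimension. Then $x\notin V$. Apply Lemma 10, and translate $x$ so that $x\in Z^F$.

If $x$ is isolated in $Z^F$, part 1 shows that $Z$ is a matroid Schubert variety. Then $U=W\times Z$ satisfies FO and OP, contradicting $x\notin X^\circ$.

Otherwise $x$ lies on an irreducible curve $\Gamma\subseteq Z^F$. The points of $\Gamma$ lie in distinct $V$-orbits, all of dimension $\dim Vx$. If $X^\circ$ met $\Gamma$, it would contain infinitely many of these orbits. So they all lie in the closed set $X\setminus X^\circ$. They have minimal dimension there, so they are closed in $X$. This contradicts the hypothesis. ∎

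## 6. Proof of Theorem 3

### Surfaces

Comparing plane curves by truncated Puiseux series is a known technique; see [BP]. We need the following statement.

**Claim.** *If asymptotes $A$ and $A'$ contain sequences tending to infinity with bounded difference, then $A=A'$.*

The two curves have the same direction at infinity, so they are of the same type, say the first. After replacing the parameters by powers, the sequences are $(t_n^p,a(t_n))$ and $(u_n^p,b(u_n))$ with the same $p$.

Since $u_n^p-t_n^p$ is bounded, along a subsequence we have $u_n=\zeta t_n+O(|t_n|^{1-p})$ with $\zeta^p=1$. As $\deg b\le p$, it follows that $b(u_n)=b(\zeta t_n)+O(1)$. So the polynomial $a(t)-b(\zeta t)$ is bounded along $t_n$. It has no constant term, so it is zero. This proves the claim.

By the Newton–Puiseux theorem, a plane curve is, outside a compact set, a finite union of branches $(t^p,a(t)+O(1))$ or $(a(t)+O(1),t^p)$, with $a$ as in the definition of an asymptote. So it is equivalent to $\bigcup\mathcal S$ for a nonempty finite set $\mathcal S$ of asymptotes. By the claim, $\mathcal S$ is unique.

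All asymptotes pass through the origin, so $\bigcup\mathcal S$ is a cylinder only when $\mathcal S$ is a single line. On a curve equivalent to a line, some nonzero linear form is bounded, hence constant on each component. Such a curve is a cylinder. Thus the sets $\mathcal S$ in the theorem represent exactly the classes of essential curves.

In $X=X_{\bigcup\mathcal S}$, each boundary curve contains only one fixed point, so it consists of $x_0$ and one other orbit. Hence FO holds, and Theorem 1 gives the bijection.

It remains to count orbits. Each $A\in\mathcal S$ has a single limit at infinity. This limit lies in $D$, hence in a one-dimensional orbit $O(A)$. By Lemma 4, every one-dimensional orbit arises in this way.

Take a chart from Lemma 9 at a point $x\in O(A)$. A translate of $A$ converges to $x$, so near infinity it has the form $\gamma(s(\tau))+w(\tau)$. The holomorphic function $s(\tau)$ is nonconstant, so it takes all small values. Hence $\gamma(s)$ stays at bounded distance from $A$ as $s\to0$.

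If $O(A')=O(A)$, the same arc stays at bounded distance from $A'$, and the claim gives $A=A'$. So there are $|\mathcal S|$ one-dimensional orbits, and $|\mathcal S|+2$ orbits in all. ∎

### Threefolds

In general coordinates, the curve $C=\{\Phi=0\}$ is transverse to the line $u=0$. Moreover, the point $[1:0:0]$ lies on none of the following: $C$, its flex tangents, and its tangents at the points with $u=0$.

Put $P=\Phi(z^2,x,y)$ and $H=\{P=0\}$. Give $z,x,y$ the weights $1,2,2$, so that $P$ has weight $2m$. We have
$$P_z=2z\Phi_u,\qquad P_{zz}=2\Phi_u+4z^2\Phi_{uu}.$$
Call $a\in H\setminus\{0\}$ *special* if $P_z(a)=0$. The set $C\cap\{u\Phi_u=0\}$ is finite, so the special points form finitely many $\mathbb C^*$-orbits. At a special point, $P_{zz}\ne0$ and $(P_x,P_y)\ne0$:

- If $z=0$, then $\Phi_u\ne0$ by the condition on tangents, and $(\Phi_x,\Phi_y)\neq0$ by transversality.
- If $z\ne0$, then $\Phi_u=0$, so the tangent passes through $[1:0:0]$. It is not a flex tangent, so $\Phi_{uu}\ne0$. Smoothness gives $(\Phi_x,\Phi_y)\ne0$.

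Since $m\geq2$, it follows that the origin is the unique singular point of $H$. So $H$ is essential.

Let $[Q]\in Y_P$ be nonconstant and outside the open orbit. By Lemma 4, after a translation we have $[Q]=\lim[P(\,\cdot+v_n)]$ with $v_n\in H$ and $v_n\to\infty$. Passing to a subsequence, write $v_n=t_n*a_n$ with $t_n\to\infty$ and $a_n\to a\in H\setminus\{0\}$. Taylor's formula gives, coefficientwise,
$$t_n^{2-2m}P\big(v_n+(z,x,y)\big)=t_nP_z(a_n)\,z+q_{a_n}+O(t_n^{-1}),$$
where
$$q_b=\tfrac12P_{zz}(b)z^2+P_x(b)x+P_y(b)y .$$

If $t_nP_z(a_n)$ is unbounded, then $[Q]=[z]$. Otherwise $a$ is special and $[Q]=[cz+q_a]$ for some $c\in\mathbb C$. Completing the square shows that this is a translate of $[q_a]$.

The three coefficients of $q_a$ all have weight $2m-2$ in $a$, so $[q_a]$ depends only on the $\mathbb C^*$-orbit of $a$. Thus $P$ has finitely many shapes, and $X_H$ satisfies FO by Theorem 1.

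Finally, by Proposition 6, $X_H$ determines the $\mathbb C^*$-stable hypersurface $H$. It therefore determines $C$, and hence $\Phi$ up to a scalar. ∎
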